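\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\NS}{NS_\delta[f]}
\newcommand{\En}{\mathcal{E}}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\begin{document}
\title{Approximating the noise sensitivity of a unate Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rubinfeld and Vasilyan showed that the noise sensitivity $\NS$ of a monotone function $f:\cube\to\{0,1\}$ can be approximated with $\tilde O(\delta\sqrt n/\NS)$ queries, provided that it is at least inverse polynomial. We extend their theorem to \emph{unate} functions, which are increasing or decreasing in each variable, with the directions unknown. We also allow a limited number of edges to violate unateness, and we assume no lower bound on $\NS$. For every $1/n\le\delta\le1/2$ our algorithm gives a $(1\pm\epsilon)$-approximation with
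\[
\tilde O\left(\frac1{\epsilon^2}\min\left\{\frac1{\NS},\ \frac{\delta\sqrt n}{\NS}+\sqrt{\frac{\delta n}{\NS}}\right\}\right)
\]
queries. For constant $\epsilon$ we prove that this is optimal up to logarithmic factors, over the whole range of $\delta$ and $\NS$. So the monotone bound survives when $\NS\le\delta$, and above that value the new term is necessary. For the total influence of a unate function the corresponding complexity is $\tilde\Theta(\sqrt n/I[f]+\sqrt{n/I[f]})$.

The algorithm does not learn the directions. It performs a reversible random walk on pairs of points with different values. We bound its variance by mapping a triangulated rectangle randomly into the hypercube and following the boundary between zeros and ones across it.
\end{abstract}

\section{Introduction}
Let $x$ be a uniform point of $\cube$, and let $z$ result from flipping each bit of $x$ independently with probability $\delta$. The \emph{noise sensitivity} of $f:\cube\to\{0,1\}$ is $\NS=\Pr[f(x)\ne f(z)]$. The notion goes back to Benjamini, Kalai and Schramm \cite{BKS}. Its uses in learning, hardness of approximation and social choice are described in \cite{OD}. A close relative is the \emph{influence} $I[f]$, the expected number of neighbors of a uniform point $x$ at which $f$ differs from $f(x)$.

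Given oracle access to $f$, sampling independent pairs $(x,z)$ approximates $\NS$ to within a factor of $1\pm\epsilon$ with $O(1/(\epsilon^2\NS))$ queries. For general functions and small constant $\epsilon$, this \emph{standard sampling} is optimal \cite{RV}.

Monotone functions are easier. Ron, Rubinfeld, Safra, Samorodnitsky and Weinstein \cite{RRSW,RRSSW} approximate their influence with $O(\sqrt n/(\epsilon^2I[f]))$ queries, as long as it is not too small. The main theorem of Rubinfeld and Vasilyan \cite{RV} approximates their noise sensitivity with
\begin{equation}\label{eq:RV}
O\left(\frac{\delta\sqrt n\log^{1.5}n}{\epsilon^3\NS}\right)
\end{equation}
queries, when $1/n\le\delta\le1/(\sqrt n\log n)$ and $\NS\ge n^{-C}$ for a constant $C$.

Negating some of the variables changes neither noise sensitivity nor influence, but it breaks these algorithms. They rely on descending paths, on which a monotone function changes value at most once. The functions that become monotone after some negations are called \emph{unate}. They include all halfspaces and all read-once De Morgan formulas. To draw a descending path for a unate function one needs the direction of each variable. These directions amount to $n$ bits, which can be far more than the query budget (\ref{eq:RV}). We know of no earlier bound for unate functions that improves on standard sampling.

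\subsection{Results}
In each direction $i$, the edges on which $f$ changes value are of two kinds, increasing and decreasing. Let $m_i$ be the number of edges of the rarer kind, and put $I^-[f]=2^{1-n}\sum_im_i$. This is the negative influence used in monotonicity testing \cite{KMS}, minimized over negations of variables. It vanishes exactly when $f$ is unate. Define
\[
Q(\nu)=\min\left\{\frac1\nu,\ \frac{\delta\sqrt n}{\nu}+\sqrt{\frac{\delta n}{\nu}}\right\}.
\]

\begin{theorem}\label{thm:main}
There are an absolute constant $c_0>0$ and an algorithm with the following guarantee. Let $1/n\le\delta\le1/2$ and $0<\epsilon\le1/2$. Suppose that $f:\cube\to\{0,1\}$ is non-constant and that it is unate or, more generally, satisfies
\begin{equation}\label{eq:hyp}
\delta I^-[f]\le c_0\,\epsilon\,\NS.
\end{equation}
Given $\delta$, $\epsilon$ and oracle access to $f$, the algorithm approximates $\NS$ to within a factor of $1\pm\epsilon$ with probability at least $2/3$. Its expected number of queries is
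\[
O\left(\frac{Q(\NS)}{\epsilon^2}\,\log^7\frac{n}{\epsilon\NS}\right),
\]
and it performs $\mathrm{poly}(n)$ arithmetic operations per query.
\end{theorem}

When $\NS\le\delta$ we have $Q(\NS)\le2\delta\sqrt n/\NS$. In this range Theorem~\ref{thm:main} gives the bound (\ref{eq:RV}) for a larger class of functions, with a smaller power of $1/\epsilon$ and a larger power of the logarithm. One would like the same to hold for all values of $\NS$. This is false, and $Q$ is the right answer.

\begin{theorem}\label{thm:lower}
For every constant $A\ge2$ there is a constant $c>0$ such that the following holds for all large $n$. Let $1/n\le\delta\le1/2$ and $2^{-n}\le\nu\le c\min(1,\delta\sqrt n)$. An adaptive algorithm that is given a unate $f$ needs at least $c\,Q(\nu)/\log n$ queries to distinguish, with probability $2/3$, between (i) $\NS\le\nu/A$ and (ii) $\NS\ge\nu$.
\end{theorem}

\noindent\textbf{Remark:} A non-constant unate function has $\Omega(2^{-n})\le\NS\le\min(1,\delta\sqrt n)$. So Theorem~\ref{thm:lower} covers every possible order of magnitude of $\NS$.

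\medskip\noindent\textbf{Remark:} For constant $\epsilon$, hypothesis (\ref{eq:hyp}) is sharp up to a constant factor. If it is relaxed to $\delta I^-[f]\le2\NS$, then $\Omega(1/\NS)$ queries can be necessary (Section~\ref{sec:subcube}).

\medskip
The same methods determine the complexity of approximating influence.

\begin{theorem}\label{thm:inf}
If $f$ is non-constant and $I^-[f]\le c_0\epsilon I[f]$, then $I[f]$ can be approximated to within a factor of $1\pm\epsilon$, with probability $2/3$, using
\[
O\left(\frac1{\epsilon^2}\left(\frac{\sqrt n}{I[f]}+\sqrt{\frac n{I[f]}}\right)\log^7\frac n{\epsilon I[f]}\right)
\]
queries in expectation. For every constant $A\ge2$ there is $c>0$ such that, for $n2^{-n}\le a\le c\sqrt n$, distinguishing unate functions with $I[f]\le a/A$ from those with $I[f]\ge a$ takes $\Omega\big((\sqrt n/a+\sqrt{n/a})/\log n\big)$ queries.
\end{theorem}

For example, at influence $\Theta(1)$ unate functions take $\tilde\Theta(\sqrt n)$ queries, as monotone ones do, while standard sampling takes $\Theta(n)$. At influence $\Theta(\sqrt n)$ they take $\tilde\Theta(n^{1/4})$ queries, against $O(1)$ for monotone functions and $\Theta(\sqrt n)$ for standard sampling.

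\subsection{Algorithm overview}\label{sec:overview}
Call a pair or a triple of points \emph{mixed} if $f$ is not constant on it. A mixed triple has exactly two mixed sides. Our algorithm holds a mixed pair, draws a third point, and moves to the other mixed side of the resulting triple.

The walk has one parameter, a power of two $b=2^J$ with $2\le b\le\sqrt n/2$. Put
\[
\rho_j=4^j/n\quad(0\le j\le J),\qquad \omega_j=\min(b,\ b^2/4^j)\quad(0\le j<J).
\]
For $0\le j<J$, let $\kappa_j$ be the distribution of three independent noisy copies of one uniform point, where each copy tosses a fair coin to choose its noise rate from $\{\rho_j,\rho_{j+1}\}$. Let $\mu_j$ be the distribution of two such copies. Define
\[
\mu=\frac1J\sum_{j<J}\mu_j,\qquad \kappa=\sum_{j<J}\omega_j\kappa_j,\qquad D(x,y)=\mu(x,y)+\sum_z\kappa(x,y,z).
\]
These functions are symmetric in their arguments and do not depend on $f$. The value $D(x,y)$ depends only on the distance between $x$ and $y$. We write $D_1$ for its value at distance one.

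\algbox{\textbf{Algorithm $\mathcal A$} (given $b$ and oracle access to $f$)
\begin{enumerate}[noitemsep]
\item Draw $(x,y)$ from $\mu$. Stop unless $f(x)=1$ and $f(y)=0$.
\item Record a visit to $(x,y)$.
\item With probability $\mu(x,y)/D(x,y)$, stop. With probability $\kappa(x,y,z)/D(x,y)$, select the point $z$.
\item If $f(z)=1$, replace $x$ by $z$. Otherwise replace $y$ by $z$. Go to step 2.
\end{enumerate}}

The walk visits every influential edge $D_1$ times in expectation. Following \cite{RV}, we pass from influential edges to noise sensitivity by sampling a noise path through a given edge. Binary search decides which edge is credited with the change of value. Below, $\xi_{\le t}$ is the vector $\xi$ with all coordinates after the $t$-th set to zero.

\algbox{\textbf{Algorithm $\mathcal B$} (given an influential edge $e$ in direction $i$)
\begin{enumerate}[noitemsep]
\item Pick a random endpoint $u$ of $e$. Pick $\xi\in\cube$ with $\xi_i=1$ and every other bit equal to $1$ independently with probability $\delta$. Put $z^t=u\oplus\xi_{\le i-1}\oplus\xi_{\le t}$ for $0\le t\le n$.
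\item If $f(z^0)=f(z^n)$, reject.
\item By deterministic binary search, find $t$ with $f(z^{t-1})\ne f(z^t)$. Accept if and only if $t=i$.
\end{enumerate}}

A \emph{trial} runs $\mathcal A$ once and calls $\mathcal B$ independently at each visit to an edge. Its value $Y$ is $2\delta2^{-n}/D_1$ times the number of acceptances. For every Boolean function, $\E Y=\NS$.

Unateness is needed only to bound the variance of $Y$. We must show that the walk is not trapped near any set of influential edges. A displacement by $\sqrt k$ steps along a monotone path is statistically hidden by $k$ random bit flips. This lets us attach to a monotone path a random triangulated surface, each of whose triangles looks like a triple that $\mathcal A$ could have drawn. The path contains at most one influential edge. Hence the sequence of mixed triangles that starts at this edge cannot return to the path, and must cross the surface. This sequence is the escape route that we need.

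Following mixed triangles is the classical proof of Sperner's lemma and of the Hex theorem \cite{Gale}. Bounding a Dirichlet form by random paths is the method of \cite{DS}, and averaging over random fillings appears in \cite{Gromov}. Binary search along non-monotone paths was used for monotonicity testing in \cite{BB,CS}.

\subsection{Lower bound techniques}
The term $\delta\sqrt n/\nu$ comes from hiding a noise-sensitive function in a random subcube.

For the term $\sqrt{\delta n/\nu}$ we split the variables at random into two halves. A random DNF on the first half selects a threshold function on the second half. Random DNFs of this kind are due to Talagrand \cite{Tal}, and were used for noise sensitivity and query lower bounds in \cite{MO,BB,RV}. The selection scheme with a hidden split is from Chen, Waingarten and Xie \cite{CWX}.

An algorithm that keeps the same function selected can move only a short distance, so it is unlikely to cross the threshold. It therefore sees only noisy measurements of a linear form. We show that these do not reveal how many variables the form depends on. Here we match moments of the coefficients, as in \cite{CST,CDST}. Our comparison is multiplicative, which lets it handle adaptive queries.

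\subsection{Possibilities of improvement?}
Our bounds match only up to logarithmic factors and for constant $\epsilon$. We have not optimized the exponent $7$. We do not know the best dependence on $\epsilon$. In particular, an algorithm might reuse the directions of the edges that it finds, and pay less than $1/\epsilon^2$ on the term $\sqrt{\delta n/\NS}$.

\section{Preliminaries}
Logarithms are to base two, and $L(x)$ is the Hamming weight, or \emph{level}, of $x$. An edge of the hypercube is \emph{influential} if it is mixed. The set of these edges is $E_I$, so $|E_I|=2^{n-1}I[f]$.

We use the following standard facts \cite{OD}. A unate function of $r$ variables has influence at most $\sqrt r$. A DNF of width $w$ has influence at most $2w$. Finally,
$NS_\rho[f]=2\sum_S(1-(1-2\rho)^{|S|})\hat f(S)^2$.

\begin{observation}\label{obs:ns}
For $\rho,\delta\in(0,1/2]$ we have $NS_\rho[f]\le\max(1,\rho/\delta)\NS$ and $\NS\le\delta I[f]$. Also, $NS_{1/n}[f]\ge I[f]/(3n)$.
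\end{observation}
\begin{proof}
By the Fourier formula, $NS_\rho[f]$ is nondecreasing and concave in $\rho$. At $\rho=0$ it has value $0$ and slope $I[f]$. For the last claim, noise of rate $1/n$ flips exactly one bit with probability at least $1/3$.
\end{proof}

\section{An algorithm for unknown directions}
Negating variables of $f$ does not change the distribution of the value or the cost of a trial. In the analysis we may therefore assume that, in every direction, the decreasing edges are the rarer kind. There are then $2^{n-1}I^-[f]$ decreasing edges. All implicit constants in this section are absolute.

\subsection{The walk on mixed pairs}
Let $\mathcal S$ be the set of pairs $(x,y)$ with $f(x)=1$ and $f(y)=0$. We regard $E_I$ as a subset of $\mathcal S$. Extend each $g:\mathcal S\to\mathbb R$ to all pairs, symmetrically and with value $0$ on pairs that are not mixed. For a mixed triple, let $\nabla g$ be the absolute difference between the values of $g$ on its two mixed sides. For other triples let $\nabla g=0$. Define the \emph{energy}
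\[
\En(g)=\frac12\,\E_\mu[g^2]+\frac16\sum_{j<J}\omega_j\,\E_{\kappa_j}[(\nabla g)^2].
\]

\begin{lemma}\label{lem:walk}
Algorithm $\mathcal A$ has the following properties.
\begin{enumerate}[label=\alph*),noitemsep]
\item The expected number of visits to $e\in\mathcal S$ is $D(e)$.
\item Suppose that $G\subseteq E_I$ satisfies $\sum_{e\in G}g(e)^2\le\Gamma\En(g)$ for all $g$. Mark each visit to each $e\in G$ independently with probability $\psi(e)$, and let $Z$ be the number of marks. Then $\E Z^2\le3\Gamma D_1^2\sum_{e\in G}\psi(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the substochastic transition matrix on $\mathcal S$. The walk can stop at every state, so $\sum_{t\ge0}P^t=(\mathrm{Id}-P)^{-1}$. Since $\kappa$ is symmetric, $D(e)P(e,e')=D(e')P(e',e)$. Summing over $e'$ gives $D-\mu=DP$. Hence $\mu(\mathrm{Id}-P)^{-1}=D$, which is (a).

For (b), write $\langle g,g'\rangle=\sum_{e\in\mathcal S}D(e)g(e)g'(e)$. The same symmetry gives
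\[
\langle g,(\mathrm{Id}-P)g\rangle=\sum_{e\in\mathcal S}\mu(e)g(e)^2+\frac12\sum_{e,e'}D(e)P(e,e')(g(e)-g(e'))^2=\En(g).
\]
In the last step, triples $(x,y,z)$ with $(x,y)\in\mathcal S$ account for one third of the sum over all mixed triples. Set $\psi=0$ outside $G$, and take $g=(\mathrm{Id}-P)^{-1}\psi$. By Cauchy--Schwarz and $\psi\le1$,
\[
\En(g)^2=\langle\psi,g\rangle^2\le D_1^2\Big(\sum_e\psi(e)\Big)\Gamma\En(g).
\]
By (a) and the Markov property,
\[
\E Z^2\le\E Z+2\langle\psi,g\rangle\le(D_1+2\Gamma D_1^2)\sum_e\psi(e).
\]
If $G$ is nonempty, applying the hypothesis to the indicator of one of its edges gives $1\le\Gamma D_1$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:credit}
Let $q_e$ be the probability that $\mathcal B$ accepts $e$. Then $\NS=2\delta2^{-n}\sum_{e\in E_I}q_e$.
\end{lemma}
\begin{proof}
Take a uniform $x$ and a noise vector $\xi$ of rate $\delta$, and put $z^t=x\oplus\xi_{\le t}$. The point $z^{i-1}$ is uniform and independent of $\xi$. So for an edge $e$ in direction $i$, the event $\{z^{i-1},z^i\}=e$ has probability $2\delta2^{-n}$. Conditioned on this event, the sequence is distributed as in $\mathcal B$. Whenever $f(z^0)\ne f(z^n)$, binary search returns exactly one influential edge.
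\end{proof}

\subsection{A random surface in the hypercube}
\subsubsection{The construction}
The objects in this subsection are used only in the analysis. Fix an integer $\Lambda\ge\max(16,\log n)$, and put
\[
\theta=\frac b{n\Lambda}\le\frac1{2\Lambda\sqrt n},\qquad W=\Big[\frac12-\theta,\ \frac12+4\theta\Big],\qquad \zeta=I^-[f]+n\Lambda2^{-\Lambda}.
\]
Take independent uniform $U_1,\dots,U_n\in[0,1]$, and let $x(p)$ be the point whose $i$-th bit is $1$ when $U_i\le p$. As $p$ grows, $x(p)$ traces an ascending path, which we call \emph{the chain}. For integers $0\le h\le3b$, put $p_h=\frac12+\frac h{n\Lambda}$ and $x_h=x(p_h)$.

We triangulate the rectangle $[0,3b]\times[0,J]$. Its vertices are the integer points $(h,j)$ with $2^j\mid h$. Those with a given $j$ form \emph{row} $j$. For $j<J$, \emph{layer} $j$ consists of the boxes $[h,h+2^{j+1}]\times[j,j+1]$ with $2^{j+1}\mid h$. Cut each box into three triangles by joining the midpoint of its lower side to its two upper corners. Layer $j$ has $9b/2^{j+1}$ triangles.

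Map the vertex $(h,0)$ to $X_{h,0}=x_h$. For $j\ge1$, map $(h,j)$ to a point $X_{h,j}$ obtained from $x_h$ by noise of rate $\rho_j$. The noise is independent for different vertices. We identify each side and each triangle with its image, a pair or triple in $\cube$.

\begin{definition}
An edge of the hypercube is \emph{central} if the level of its lower endpoint is within $\sqrt{n\Lambda}$ of $n/2$. It is a \emph{middle step} if it equals $\{x_h,x_{h+1}\}$ for some $b\le h<2b$.
\end{definition}

\begin{lemma}\label{lem:chain}
The construction has the following properties.
\begin{enumerate}[label=\alph*),noitemsep]
\item All but $O(n2^{n-\Lambda})$ edges are central. Each central edge is a middle step with probability $\Omega(\theta2^{-n})$.
\item For $[p,p']\subseteq W$, the expected number of decreasing edges on the chain between $x(p)$ and $x(p')$ is $O((p'-p)\zeta)$.
\item For each triangle of layer $j$ there is a set of \emph{typical} triples that contains its image with probability $1-O(2^{-\Lambda})$. The image equals any given typical triple $T$ with probability $O(\kappa_j(T))$.
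\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:chain}.
\end{proof}

\subsubsection{Bad events}
We define three bad events, with $C_0$ a sufficiently large absolute constant.
\begin{itemize}[noitemsep]
\item $E_1$: the chain crosses a decreasing edge while $p\in W$.
\item $E_2$: the image of some triangle is not typical.
\item $E_3$: some layer $j$ has more than $C_0\Lambda^2\min(2^j,b/2^j)$ mixed triangles.
\end{itemize}
The surface is \emph{regular} if none of them occurs.

\begin{lemma}\label{lem:bad}
$\Pr[E_1\cup E_2\cup E_3]=O(\theta\zeta)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:chain}(b) handles $E_1$. There are $O(b)$ triangles and $b2^{-\Lambda}\le\theta\zeta$, so Lemma~\ref{lem:chain}(c) handles $E_2$.

Call a vertex $(h,j)$ \emph{wrong} if $f(X_{h,j})\ne f(x_h)$. Row $0$ has no wrong vertices. We claim that, outside $E_1$ and an event of probability $O(\theta\zeta)$, every row $j\ge1$ with $\rho_j\le\theta$ has at most $4\cdot2^j\Lambda^2$ wrong vertices.

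Fix such a row, write $\rho=\rho_j$, and consider the vertices with $f(x_h)=1$ and $f(X_{h,j})=0$. Obtain $y_h$ from $x_h$ by erasing each one independently with probability $\rho/p_h$. Since $\rho/p_h\ge\rho$, we can arrange that every one flipped in $X_{h,j}$ is erased. Then $y_h\le X_{h,j}$ coordinatewise. Each vertex under consideration is of one of two types:
\[
\text{(I)}\ \ f(y_h)=1,\ f(X_{h,j})=0;\qquad\qquad\text{(II)}\ \ f(x_h)=1,\ f(y_h)=0.
\]

\emph{Type I.} The pair $(y_h,X_{h,j})$ is ordered and has i.i.d.\ coordinates. It is therefore distributed as $(x(p_h-\rho),x(p'))$, where $p'=p_h+\rho(1-2p_h)\in[p_h-\rho,p_h]$. By Lemma~\ref{lem:chain}(b), the expected number of type I vertices in the row is $O(b2^{-j}\rho\zeta)=O(2^j\Lambda\theta\zeta)$. It exceeds $2^j\Lambda^2$ with probability $O(\theta\zeta/\Lambda)$. The sum of these probabilities over the at most $\Lambda$ rows is $O(\theta\zeta)$.

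\emph{Type II.} Split the row into $2^j\Lambda$ classes according to $h$ modulo $4^j\Lambda$. Within a class, consecutive values of $p_h$ differ by exactly $\rho$. Scan a class in decreasing order of $h$, revealing $y_h$ and $x(p_h-\rho)$ in the round for $h$. Given the past, which includes $x_h$, these two points are independent and identically distributed.

Say that a round \emph{drops} if $f(x_h)=1$ and $f(x(p_h-\rho))=0$. Given the past, dropping and being of type II are independent events with the same probability $r$. Since $(1+r)(1-r)\le1$, the process
\[
2^{\text{number of type II vertices so far}}\cdot\mathbf 1[\text{no round has dropped so far}]
\]
is a supermartingale. So, except with probability $2^{-\Lambda}$, fewer than $\Lambda$ vertices of type II precede the first drop. Outside $E_1$, no vertex of type II comes after that round. The class thus has at most $\Lambda$ such vertices. All rows together have $O(b)$ nonempty classes, so the total failure probability is $O(b2^{-\Lambda})=O(\theta\zeta)$.

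Vertices with $f(x_h)=0$ and $f(X_{h,j})=1$ are treated in the same way. We raise each zero with probability $\rho/(1-p_h)$, compare with $x(p_h+\rho)$, and scan in increasing order. This proves the claim.

Now consider layer $j$. It always has $O(b/2^j)$ triangles. If $\rho_{j+1}>\theta$, then $b/2^j\le4\Lambda2^j$, and the bound in $E_3$ is respected. Otherwise the claim covers rows $j$ and $j+1$. Each vertex lies in $O(1)$ triangles, so $O(2^j\Lambda^2)$ triangles of the layer have a wrong vertex. Any other mixed triangle lies in a box over which $f(x_h)$ is not constant. Outside $E_1$ there is at most one such box in the layer.
\end{proof}

\subsection{Main lemma}
\begin{lemma}\label{lem:main}
There is a set $G\subseteq E_I$ with $|E_I\setminus G|=O(\zeta2^n)$ such that every $g:\mathcal S\to\mathbb R$ satisfies
\[
\sum_{e\in G}g(e)^2\le O\left(\frac{\Lambda^4n2^n}{b}\right)\En(g).
\]
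\end{lemma}
\begin{proof}
For $e\in E_I$, let $\pi_0(e)$ be the probability that $e$ is a middle step. Let $\pi(e)$ be the probability that it is a middle step and the surface is regular. Take $G$ to be the set of central influential edges with $\pi(e)\ge\pi_0(e)/2$.

Let $N^-$ be the number of decreasing edges crossed while $p\in W$. Increasing and decreasing edges alternate along the chain, so at most $1+2N^-$ middle steps are influential. Hence
\[
\sum_{e\in E_I}(\pi_0(e)-\pi(e))\le\Pr[E_1\cup E_2\cup E_3]+2\E N^-=O(\theta\zeta).
\]
With Lemma~\ref{lem:chain}(a), this gives $|E_I\setminus G|=O(\zeta2^n)$.

Suppose that the surface is regular and has an influential middle step $e$. Then $e$ is the only mixed side in row $0$. Enter the triangle above $e$, leave through its other mixed side, and continue. Each mixed triangle has two mixed sides, and each interior side lies in two triangles. We therefore follow a path $\Pi$ of distinct triangles that ends at another boundary side. That side is at the top, left or right of the rectangle.

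Write $j(T)$ for the layer of a triangle $T$. We claim that
\begin{equation}\label{eq:long}
\sum_{T\in\Pi}2^{j(T)+1}\ge b.
\end{equation}
If $\Pi$ ends at the top, its last triangle alone contributes $2^J=b$. Otherwise its horizontal projection joins $[b,2b]$ to $0$ or to $3b$, and each $T$ has width at most $2^{j(T)+1}$. This proves (\ref{eq:long}).

Let $\gamma(T)$ be the sum of $g^2$ over the three sides of $T$. By (\ref{eq:long}), some $T^*\in\Pi$ has $\gamma(T^*)\le b^{-1}\sum_{T\in\Pi}2^{j(T)+1}\gamma(T)$. Telescoping along the path gives
\[
|g(e)|\le\sqrt{\gamma(T^*)}+\sum_{T\in\Pi}\nabla g(T).
\]
Apply Cauchy--Schwarz, first over the layers and then within each layer. Since $E_3$ does not occur,
\[
g(e)^2\le\sum_{j<J}\ \sum_{T:\,j(T)=j}\left(\frac{2^{j+2}}b\,\gamma(T)+2JC_0\Lambda^2\min\Big(2^j,\frac b{2^j}\Big)(\nabla g(T))^2\right).
\]

Now take expectations over the event that the surface is regular and has an influential middle step. On this event all triangles are typical. By Lemma~\ref{lem:chain}(c), we may replace the law of each by $\kappa_j$ at the cost of a constant factor. Layer $j$ has $O(b/2^j)$ triangles, $\E_{\kappa_j}\gamma=3\E_{\mu_j}g^2$, and $(b/2^j)\min(2^j,b/2^j)=\omega_j$. Therefore
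\[
\sum_{e\in E_I}\pi(e)g(e)^2\le O(J)\,\E_\mu g^2+O(J\Lambda^2)\sum_{j<J}\omega_j\E_{\kappa_j}(\nabla g)^2=O(\Lambda^3)\,\En(g).
\]
Finally, $\pi(e)=\Omega(b2^{-n}/(n\Lambda))$ for every $e\in G$.
\end{proof}

\subsection{The noise sensitivity estimation algorithm}
\begin{lemma}\label{lem:trial}
For every Boolean $f$, the value of a trial is a sum $Y=Y'+Y''$ of nonnegative random variables with
\[
\E Y=\NS,\qquad \E[(Y')^2]=O\Big(\frac{\Lambda^4\delta n}b\Big)\NS,\qquad \E Y''=O(\delta\zeta).
\]
The expected number of queries in a trial is $O\big(\log^2n\cdot\big(1+(b+\frac{b^2}{\delta n})\NS\big)\big)$.
\end{lemma}
\begin{proof}
The mean follows from Lemmas~\ref{lem:walk}(a) and~\ref{lem:credit}. Let $Y'$ be the contribution of the edges in $G$, and $Y''$ that of the other edges. Then $\E Y''\le2\delta2^{-n}|E_I\setminus G|=O(\delta\zeta)$. Lemma~\ref{lem:walk}(b), with $\psi(e)=q_e$ and $\Gamma$ from Lemma~\ref{lem:main}, gives $\E[(Y')^2]\le6\delta2^{-n}\Gamma\,\NS$.

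The start costs two queries, and each visit costs $O(\log n)$. The expected number of visits is
\[
\sum_{e\in\mathcal S}D(e)\le1+\sum_{j<J}\omega_j\Pr_{\kappa_j}[\text{mixed}]\le1+3\sum_{j<J}\omega_jNS_{\rho_{j+1}}[f],
\]
because in a mixed triple some copy disagrees with the point that it was copied from. By Observation~\ref{obs:ns}, each term of the last sum is at most $(b+4b^2/(\delta n))\NS$.
\end{proof}

Below, $C$ is a sufficiently large absolute integer constant.

\algbox{\textbf{Algorithm for estimating noise sensitivity}\\
For $r=2,3,\dots$ do the following, with $\nu=2^{-r}$ and $\Lambda=\lceil C\log(n/(\epsilon\nu))\rceil$.
\begin{enumerate}[noitemsep]
\item Compute $Cr$ independent averages, each as follows.
\begin{itemize}[noitemsep]
\item If $Q(\nu)=1/\nu$ or $n<16$, use standard sampling with $\lceil C/(\epsilon^2\nu)\rceil$ pairs.
\item Otherwise, let $b$ be the largest power of two not exceeding $\min(\sqrt n/2,\sqrt{\delta n/\nu})$. Average the values of $\lceil C\Lambda^4\delta n/(\epsilon^2b\nu)\rceil$ trials.
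\end{itemize}
\item If the median of the averages is at least $8\nu$, return it.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\nu>\NS$. By Markov's inequality, an average reaches $8\nu$ with probability at most $1/8$. The round therefore returns with probability at most $2^{-5r}$.

Suppose next that $\nu\le\NS$. For small $c_0$ and large $C$, hypothesis (\ref{eq:hyp}) and the choice of $\Lambda$ give $\E Y''\le\epsilon\NS/48$. So the average of $Y''$ exceeds $\epsilon\NS/3$ with probability at most $1/16$. By Chebyshev's inequality, the average of $Y'$ is further than $\epsilon\NS/3$ from its mean with probability at most $1/16$. Each average is thus a $(1\pm\epsilon)$-approximation with probability at least $7/8$. The same holds for standard sampling. The median fails to be such an approximation with probability at most $2^{-5r}$. Once $\nu\le\NS/16$, an accurate median is returned. Summing over $r$ proves correctness.

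If a round uses trials, then $\sqrt{\delta n/\nu}<1/\nu$, and hence $\delta n\le\sqrt{\delta n/\nu}$. By Lemma~\ref{lem:trial}, its expected cost is
\[
O\left(\frac{r\Lambda^6}{\epsilon^2}\left(\frac{\delta n}{b\nu}+(\delta n+b)\frac{\NS}\nu\right)\right)
=O\left(\frac{\Lambda^7Q(\nu)}{\epsilon^2}\max\Big(1,\frac{\NS}\nu\Big)\right).
\]
The last bound also holds for rounds that use standard sampling. Since $\sqrt2\le Q(\nu/2)/Q(\nu)\le2$, the rounds with $\nu\ge\NS/32$ have total cost within the claimed bound. After them, the cost bound grows by at most a constant factor per round, while round $r$ fails to return with probability at most $2^{-5r}$. So the later rounds add only a constant factor.

Finally, $\mu$ and $\kappa$ are explicit combinations of $O(\log n)$ product distributions. Each step of $\mathcal A$ can therefore be sampled with $\mathrm{poly}(n)$ arithmetic operations.
\end{proof}

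For the upper bound in Theorem~\ref{thm:inf}, take $\delta=1/n$, let $\mathcal B$ always accept, and let standard sampling use random edges. Lemma~\ref{lem:trial} then holds with $I[f]/n$ in place of $\NS$, because $NS_{1/n}[f]\le I[f]/n$. The proof above applies unchanged.

\medskip\noindent\textbf{Remark:} Theorem~\ref{thm:main} extends to any product distribution that can be sampled, with noise that resamples each coordinate with probability $\delta$. It suffices that $f$ be monotone for some unknown linear orders on the factors. For each trial, draw two fresh independent points $a^0,a^1$ and use the unate function $x\mapsto f(a_1^{x_1},\dots,a_n^{x_n})$. Its expected noise sensitivity is that of $f$, and all bounds in Lemma~\ref{lem:trial} are affine in $\NS$.

\section{Lower bounding the query complexity}
Let $m=\lfloor n/2\rfloor$ and $\lambda=\min(1,\delta\sqrt n)$. We use monotone functions whose noise sensitivity comes from a narrow band of levels.

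\begin{lemma}\label{lem:band}
Let $m$ be large, $1/(3m)\le\delta\le1/\sqrt m$ and $|t-m/2|\le\sqrt m$. There is a monotone $H_t:\{0,1\}^m\to\{0,1\}$ with $NS_\delta[H_t]=\Omega(\delta\sqrt m)$ that equals $\mathbf 1[L(x)\ge t]$ whenever $|L(x)-t|>110\,\delta m$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:band}.
\end{proof}

The next two lemmas concern the distinguishing problem of Theorem~\ref{thm:lower}, under its hypotheses. They are proved in separate subsections.

\begin{lemma}\label{lem:lb1}
The problem requires $\Omega(\lambda/\nu)$ queries.
\end{lemma}

\begin{lemma}\label{lem:lb2}
If $\delta\le1/\sqrt n$ and $\nu\ge\delta\log^2n$, the problem requires $\Omega\big(\min\{1/\nu,\ \sqrt{\delta n/\nu}/\log n\}\big)$ queries.
\end{lemma}

We have $Q(\nu)\le\lambda/\nu+\min\{1/\nu,\sqrt{\delta n/\nu}\}$. Outside the range of Lemma~\ref{lem:lb2} we have $Q(\nu)=O(\lambda\log n/\nu)$. So the two lemmas imply Theorem~\ref{thm:lower}. The lower bound in Theorem~\ref{thm:inf} follows by taking $\delta=1/n$ and $\nu=a/n$, replacing $A$ by $3A$, and using Observation~\ref{obs:ns}.

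\subsection{Proof of Lemma~\ref{lem:lb1}}\label{sec:subcube}
Let $S$ be a set of $s$ variables and $H$ a function of the others. For a uniform $a\in\{0,1\}^S$, put $f=H\wedge\mathbf 1[x_S=a]$. Telling $f$ from the zero function takes $\Omega(2^s)$ queries, because each query on the all-zero branch of a decision tree has $x_S=a$ with probability $2^{-s}$. Also,
\[
\NS=2\Pr[f(x)=1,\ f(z)=0]\ge2^{-s}NS_\delta[H],
\]
and $f$ is unate if $H$ is monotone.

Suppose that $\nu\ge2^{-n/2}$. Lemma~\ref{lem:band}, applied with noise rate $\min(\delta,1/\sqrt m)$, gives a monotone $H$ on $m$ variables with $NS_\delta[H]\ge c_1\lambda$, for an absolute $0<c_1\le1$. Take $s=\lfloor\log(c_1\lambda/\nu)\rfloor\le n/2$. If instead $\nu<2^{-n/2}$, take $H=1$ and $s=\lfloor\log(1/\nu)\rfloor-1\ge n/3$. Then $\NS=2^{1-s}(1-(1-\delta)^s)\ge4\nu(1-e^{-1/3})$. In both cases $\NS\ge\nu$ and $2^s=\Omega(\lambda/\nu)$. \qed

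\medskip
The same construction justifies the remark on hypothesis (\ref{eq:hyp}). Let $s\le n/3$, and let $H$ be the parity of $r=\lceil1/(2\delta)\rceil$ variables. Then $0.3\cdot2^{-s}\le\NS\le2^{1-s}$, and $\delta I^-[f]\le2^{-s}\delta r/2\le2\NS$.

\subsection{Proof of Lemma~\ref{lem:lb2}}
If $n$ is odd, we ignore the last variable. Put
\[
\alpha=\frac{C_1\nu}{\delta\sqrt n},\qquad w=\left\lfloor\frac{\alpha\sqrt n}K\right\rfloor.
\]
Here $C_1\ge1$ is an absolute constant and $K\ge1$ depends only on $A$. Both are fixed below. If $c$ is small and $n$ is large, then $\alpha\le1/2$, $\log n\le w\le\sqrt m$ and $\delta w\le1$.

\subsubsection{Two distributions}
We define a \emph{dense} and a \emph{sparse} distribution of functions. Choose a uniform set $V$ of $m$ \emph{control} variables, and call the other $m$ variables \emph{data} variables. Given $V$, choose the following independently.
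\begin{itemize}
\item Terms $T_1,\dots,T_{2^w}$, each the AND of a uniform $w$-subset of $V$.
\item Thresholds $\tau_1,\dots,\tau_{2^w}$. Each is standard Gaussian with probability $\alpha$, and otherwise is $+\infty$ or $-\infty$ with equal probability.
\item A coefficient $\sigma_j$ with a uniform sign for each data variable $j$. In the dense distribution $|\sigma_j|=1/\sqrt m$. In the sparse distribution $|\sigma_j|=K/\sqrt m$ with probability $1/K^2$, and $\sigma_j=0$ otherwise.
\end{itemize}
Let $\ell(x)=\sum_j\sigma_j(2x_j-1)$ and $h_i(x)=\mathbf 1[\ell(x)\ge\tau_i]$, with one exception. In the dense distribution, if $|\tau_i|\le1$, let $h_i$ be $H_t$ with $t=(m+\tau_i\sqrt m)/2$, applied to the data variables after negating those with $\sigma_j<0$. In all cases,
\begin{equation}\label{eq:band}
h_i(x)=\mathbf 1[\ell(x)\ge\tau_i]\quad\text{whenever }|\ell(x)-\tau_i|>220\,\delta\sqrt m.
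\end{equation}

Call $x$ \emph{high} if $L(x_V)>m/2+\sqrt{m\ln n}$. \emph{Cell} $i$ consists of the points that are not high and satisfy $T_i$ and no other term. Define
\[
f(x)=\begin{cases}
1&\text{if $x$ is high or satisfies at least two terms,}\\
h_i(x)&\text{if $x$ is in cell $i$,}\\
0&\text{otherwise.}
\end{cases}
\]
This function is nondecreasing in the control variables, and is monotone in data variable $j$ in the direction of $\sigma_j$. So it is unate.

\subsubsection{The noise sensitivities differ}
An influential edge in a control direction is also influential for one of the predicates ``at least one term'', ``at least two terms'' and ``high''. Their influences are at most $2w$, $4w$ and $1$. Let $\beta$ be the fraction of thresholds that are finite. Each cell has measure at most $2^{-w}$, so
\begin{equation}\label{eq:upper}
\NS\le\delta I[f]\le\delta\left(6w+1+\beta\sqrt{|\{j:\sigma_j\ne0\}|}\right).
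\end{equation}
In the sparse distribution this gives $\E\,\NS\le8\alpha\delta\sqrt n/K$.

Next we show that a noisy pair $(x,z)$ lies in a common cell with probability $\Omega(1)$. Both points satisfy $T_i$ with probability $2^{-w}(1-\delta)^w=\Omega(2^{-w})$. Given this, both have at most $m/2+2\sqrt m$ ones in $V$ with probability at least $1/2$. In that case neither is high, and each other term is satisfied by one of them with probability at most $2(1/2+2/\sqrt m)^w=O(2^{-w})$, independently. So both lie in cell $i$ with probability $\Omega(2^{-w})$, and we sum over $i$.

By Lemma~\ref{lem:band}, the dense distribution therefore has $\E\,\NS=\Omega(\alpha\delta\sqrt n)$. Since $\E\beta^2\le\alpha^2+\alpha2^{-w}\le2\alpha^2$, inequality (\ref{eq:upper}) gives $\E[\NS^2]=O(\alpha^2\delta^2n)$. These constants do not depend on $C_1$ or $K$. By the Paley--Zygmund inequality, we can fix absolute constants $C_1$ and $\eta>0$ so that $\NS\ge\nu$ with probability at least $\eta$ in the dense distribution. By Markov's inequality, we then fix $K$ so that $\NS\le\nu/A$ with probability at least $1-\eta/10$ in the sparse distribution.

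\subsubsection{The distributions are hard to distinguish}
From now on, implicit constants may depend on $K$. A constant number of repetitions reduces the error of a distinguisher to $\eta/10$. It then answers (ii) with probability at least $0.9\eta$ on the dense distribution and at most $0.2\eta$ on the sparse one. Let
\begin{equation}\label{eq:q}
q\le c'\min\left\{\frac{\sqrt w}{\alpha\log n},\ \frac1{\alpha\delta\sqrt n}\right\},
\end{equation}
where $c'>0$ is a small constant. The right side has the order claimed in Lemma~\ref{lem:lb2}. So it suffices to show that, for any deterministic decision tree of depth $q$, the two distributions of its leaf are within total variation distance $\eta/2$. Note that $q\le\sqrt n$ and $\alpha q\le\sqrt w/\log n\le n^{1/4}/\log n$.

Define a \emph{frozen run} of the tree as follows. The first query $x^i$ in cell $i$ receives the answer $\mathbf 1[\ell(x^i)\ge\tau_i]$. Later queries in that cell receive the same answer. Queries outside the cells receive their true answers.

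Given $V$, the terms and $\sigma$, the frozen run reaches a given leaf with probability $0$ or
\[
F(\sigma)=\prod_{\text{cells $i$ queried on the way}}\phi_i(\ell(x^i)).
\]
Which alternative holds does not depend on $\sigma$. Here $\phi_i(y)$ is $\Pr[\tau_i\le y]$ or $\Pr[\tau_i>y]$, according to the answer. Its values lie in $[1/4,3/4]$, and its first four derivatives are $O(\alpha)$. Hence
\begin{equation}\label{eq:deriv}
\left|\frac{\partial\ln F}{\partial\sigma_j}\right|=O(\alpha q),\qquad
\left|\frac{\partial^4F}{\partial\sigma_j^4}\right|=O\big((1+\alpha q)^4\big)F.
\end{equation}

\paragraph{Step 1: the two frozen runs are close.}
The dense and sparse laws of $\sigma_j$ have the same first three moments. By (\ref{eq:deriv}), $F$ varies by a bounded factor over $|\sigma_j|\le K/\sqrt m$. Taylor's theorem at $\sigma_j=0$ now shows that changing the law of one coefficient multiplies $\E F$ by $1+O((1+\alpha q)^4/n^2)$. Changing all $m$ laws multiplies it by $1+o(1)$. This holds for every leaf, so the two frozen runs are at distance $o(1)$.

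It remains to compare the frozen run with the true run, under either distribution.

\paragraph{Step 2: queries in one cell are close.}
In the frozen run, let $S_i\subseteq[q]$ be the set of times at which the query is not high and satisfies $T_i$ and at most one other term. Put $t_i=|S_i|$, so that $\sum_it_i\le2q$.

Fix all random choices except $T_i$. The value of $S_i$ then determines the frozen run, since high queries and queries satisfying two other terms are answered $1$ regardless of $T_i$. For a possible nonempty value $S$, let $a_S$ be the number of control variables that equal $1$ in all the queries at times in $S$. Then $\Pr[S_i=S]\le(a_S/m)^w$. If $a_S\le\frac m2(1-3|S|\ln n/w)$, this is at most $2^{-w}n^{-3|S|}$. A union bound over $i$ and $S$ shows that, with probability $1-o(1)$, no $S_i$ takes such a value. Points in cells are not high, so any two queries in cell $i$ then differ in $O(t_in\log n/w)$ control variables.

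A fixed set of $d$ variables contains fewer than $d/4$ control variables with probability at most $e^{-d/8}$. The tree has at most $4^q$ pairs of query nodes. So, with probability $1-o(1)$, any two of its queries at distance $d\ge16\sqrt n$ differ in at least $d/4$ control variables. Since $\sqrt n\le n/w$, we conclude that, with probability $1-o(1)$, for every $i$ any two queries in cell $i$ are at distance $O(t_in\log n/w)$.

\paragraph{Step 3: their values of $\ell$ are close.}
Condition on $V$, the terms and the leaf of the frozen run. The law of $\sigma$ is now its original law reweighted by $F$. The original law of $\sigma_j$ is symmetric, so (\ref{eq:deriv}) shows that its mean, given any values of the other coefficients, is $O(\alpha q/n)$ in absolute value. By Azuma's inequality, two queries $x,x'$ at distance $d$ satisfy
\[
|\ell(x)-\ell(x')|=O\left(\sqrt{\frac{d\log n}n}+\frac{d\alpha q}n\right)
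\]
except with probability $n^{-2}$. There are at most $n$ pairs of queries on the way to the leaf. Together with Step 2, this shows that with probability $1-o(1)$, every query $x$ in every cell $i$ satisfies
\[
|\ell(x)-\ell(x^i)|\le r_i,\qquad\text{where } r_i=O(t_i\log n/\sqrt w).
\]

\paragraph{Step 4: no threshold is found.}
Condition on $\sigma$ as well. Each threshold of a queried cell has been conditioned only on an event of probability at least $1/4$. So it lies within $r_i+220\,\delta\sqrt m$ of $\ell(x^i)$ with probability $O(\alpha(r_i+\delta\sqrt n))$. If this happens for no queried cell, then by (\ref{eq:band}) all frozen answers are true answers, and the two runs coincide. By (\ref{eq:q}), they differ with probability at most
\[
o(1)+O\left(\alpha q\Big(\frac{\log n}{\sqrt w}+\delta\sqrt n\Big)\right)=o(1)+O(c').
\]
For small $c'$, this and Step 1 put the two true runs within distance $\eta/2$. \qed

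\appendix
\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}
Let $|l-n/2|\le\sqrt{n\Lambda}$, and let $p,p'\in W$ satisfy $|p-p'|\le1/(n\Lambda)$. Expanding the logarithms around $1/2$ gives
\begin{equation}\label{eq:flat}
\left|\ln\big((2p)^l(2-2p')^{n-1-l}\big)\right|=O\big(\theta\sqrt{n\Lambda}+n|p-p'|+n\theta^2\big)=O(1).
\end{equation}
For $p\in W$, the mean of $\mathrm{Bin}(n-1,p)$ is within $\sqrt{n\Lambda}/4$ of $n/2$. So Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
\Pr\big[|\mathrm{Bin}(n-1,p)-n/2|>\sqrt{n\Lambda}\big]=O(2^{-\Lambda}).
\end{equation}

(a) The first claim is (\ref{eq:tail}) with $p=1/2$. An edge with lower level $l$ is a middle step with probability $\sum_{b\le h<2b}\frac1{n\Lambda}p_h^l(1-p_{h+1})^{n-1-l}$. For a central edge this is $\Omega(\theta2^{-n})$ by (\ref{eq:flat}).

(b) An edge with lower level $l$ is crossed between $p$ and $p'$ with probability $\int_p^{p'}t^l(1-t)^{n-1-l}\,dt$. By (\ref{eq:flat}), the central decreasing edges contribute $O((p'-p)I^-[f])$ in total. By (\ref{eq:tail}), all other edges contribute $O((p'-p)n2^{-\Lambda})$.

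(c) Suppose at first that the vertices of row $0$ also receive noise, at rate $\rho_0=1/n$. The image of the triangle then has a product law $P^{\otimes n}$, where $P$ is a distribution on $\{0,1\}^3$. For $a\in\{0,1\}$, let $R_a$ be the law of three noisy copies of the bit $a$, at the rates of the three vertices. Put $R=(R_0+R_1)/2$. Then $R^{\otimes n}\le8\kappa_j$. All rates lie in $[\rho_j,1/4]$, and every pattern is within one flip of a constant pattern. So $R\ge\rho_j/4$ pointwise.

The parameters $p_h$ of the three vertices lie in an interval $[p,p+s]\subseteq[\frac12,\frac12+3\theta]$, where $s=2^{j+1}/(n\Lambda)$. Hence $P=pR_1+(1-p-s)R_0+sR'$ for some distribution $R'$, and $|P-R|\le8\theta R+s$ pointwise. The function $u=P/R-1$ therefore satisfies
\[
\E_Ru=0,\qquad |u|\le8\theta+\frac{4s}{\rho_j}=O\Big(\frac1\Lambda\Big),\qquad \E_Ru^2=O\Big(\theta^2+\frac{s^2}{\rho_j}\Big)=O\Big(\frac1{n\Lambda^2}\Big).
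\]
By Taylor's theorem, $\E_R(1+u)^{\Lambda+1}\le1+O(1/n)$. So the ratio $P^{\otimes n}/R^{\otimes n}$ has $\Lambda$-th moment $O(1)$ under $P^{\otimes n}$. Call a triple typical if this ratio is at most $2$. The other triples have total probability $O(2^{-\Lambda})$ by Markov's inequality, and typical triples satisfy $P^{\otimes n}\le16\kappa_j$.

The true law is obtained by conditioning the noise to vanish at the vertices of the triangle in row $0$. There are at most two of them, so this event has probability at least $(1-1/n)^{2n}\ge1/16$. Both bounds lose at most a factor of $16$. \qed

\section{Proof of Lemma~\ref{lem:band}}\label{app:band}
We adapt the analysis of Talagrand's DNFs in \cite{MO}. Put $k=\delta m$, so that $1/3\le k\le\sqrt m$. Call a pair $(x,z)$ \emph{useful} if $|L(x)-t|\le3k$, the two points differ in at most $107k$ positions, and at least $k/8$ ones of $x$ are zeros of $z$.

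A noisy pair meets the first condition with probability $\Omega(k/\sqrt m)$. Given such an $x$, the number of lost ones is binomial with mean at least $k/4\ge1/12$. By the Paley--Zygmund inequality, the third condition holds with probability at least $1/52$. By Markov's inequality, the second fails with probability at most $1/107$. So the pair is useful with probability $\Omega(\delta\sqrt m)$.

Let $v=\lceil1/\delta\rceil$ and $M=\lceil(m/t)^v\rceil$. Take a monotone DNF with $M$ independent terms, each made of $v$ variables drawn uniformly with replacement. A point $x$ with $|L(x)-t|\le110k$ satisfies a given term with probability $(L(x)/m)^v=\Theta(1/M)$. Both points of a useful pair are of this kind. Given that $x$ satisfies the term, $z$ fails to satisfy it with probability at least $1-(1-\delta/8)^v=\Omega(1)$. So the probability that $x$ satisfies exactly one term and $z$ satisfies none is at least
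\[
M\cdot\Omega(1/M)\cdot(1-O(1/M))^{M-1}=\Omega(1),
\]
where we use that $M\to\infty$ with $m$.

Set the function to $0$ below level $t-110k$ and to $1$ above level $t+110k$. This preserves monotonicity and does not affect useful pairs. The expected noise sensitivity is $\Omega(\delta\sqrt m)$, so some choice of the terms gives the required $H_t$. \qed

\end{document}
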